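\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\K{\mathbf{K}}
\newcommand\U{\mathbf{U}}
\newcommand\N{\mathbf{N}}
\newcommand\R{{\mathbb R}}
\newcommand\p{\partial}
\newcommand\E{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Local Existence of Metrics with Prescribed Degenerate Ricci Tensor}
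\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which degenerate symmetric tensors are locally Ricci tensors of Riemannian metrics, in the real analytic category and in dimension at least 3. The Bianchi identity forces the Lie derivative of such a tensor along every vector in its kernel to be zero or indefinite. For nonnegative tensors we prove that this condition is also sufficient on a dense open set, with no assumption on the rank or on the integrability of the kernel. For nonpositive tensors the same holds after multiplication by any positive constant outside a countable set. Finally, in arbitrary signature, we prove existence when the kernel is a generic distribution of rank and corank at least 2.
\end{abstract}

\section{Introduction}

A symmetric tensor field $r$ on a manifold $M$ is \textit{locally Ricci} at a point $p$ if the equation
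\begin{equation}\label{Ric}
\Ric(g)=r
\end{equation}
has a Riemannian solution $g$ near $p$. Throughout, $n=\dim M\geq3$, and all objects are real analytic unless stated otherwise.

DeTurck \cite{D1} proved that $r$ is locally Ricci wherever it is nondegenerate, in the smooth category as well. He also observed that this fails for degenerate tensors, because of the Bianchi identity. If a vector field $X$ lies in the kernel of $r$, every solution satisfies
\[
\tr_g L_Xr=0 .
\]
So the quadratic form $L_Xr$ must either vanish or take both signs, and we call $r$ \textit{admissible} when this is the case. For instance, $r=e^{x^n}\sum_{i<n}(dx^i)^2$ is nowhere locally Ricci.

Degenerate Ricci tensors occur naturally. The Einstein equation coupled to a harmonic map $\varphi$ into a manifold $(M',g')$ reads $\Ric(g)=\varphi^*g'$, and the right-hand side is degenerate if $\dim M'<n$. The kernel need not be integrable: one of the Berger spheres has a nonnegative Ricci tensor of rank one, whose kernel is a contact distribution.

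Tensors of constant rank were studied systematically by DeTurck and Goldschmidt \cite{DG1,DG2}, who obtained existence theorems for integrable kernels under additional hypotheses. Other local results concern rotational symmetry \cite{CD} and boundary points \cite{Pu}; see \cite[Chapter 5]{Be} and \cite{BP} for surveys. To our knowledge, it has remained open whether admissibility is the only obstruction, in particular when the kernel is not integrable.

In this paper we settle this question for nonnegative tensors at generic points: \emph{a tensor $r\geq0$ is locally Ricci on a dense open set if and only if it is admissible on a dense open set} (Theorem \ref{T1}). The exceptional set cannot be removed in general. We get the same result for $r\leq0$ up to a constant factor (Theorem \ref{T2}), and existence in any signature when the kernel is a generic distribution (Theorem \ref{T3}). These statements are given, with examples, in Section \ref{S2}. Some special cases with integrable kernel overlap with \cite{DG2}, but our proofs do not rely on that paper.

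In Section \ref{S3} we follow DeTurck in adding a diffeomorphism $\varphi$ to the unknowns. The Bianchi identity then says that $\varphi$ is harmonic with respect to $r$, cf.\ \cite{Ha,DK}. We pose a Cauchy problem for the coupled system, as was done for nondegenerate tensors in \cite{D2}. In two special situations the Cauchy--Kovalevskaya theorem applies to it.

In general the equations cannot be solved for the derivatives of $\varphi$ along the kernel, and hidden constraints appear, as in Dirac's theory of degenerate Lagrangians \cite{Di}. In Section \ref{S4} we solve these constraints and construct a formal solution. Some components of $\varphi$ are determined only through their effect on the curvature, and nonnegativity of $r$ gives this effect the sign we need. The passage from formal to analytic solutions is made in the Appendix.

\section{Geometry of the kernel distribution}\label{S2}

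The rank of $r$ is locally constant on a dense open set, and we work there. Let $m$ be this rank and $\K=\ker r$ the kernel, of rank $k=n-m$. The tensor $r$ is nondegenerate on $\U=TM/\K$, and we identify $\U^*$ with the annihilator of $\K$. Products of 1-forms are symmetric products.

\subsection{The Bianchi obstruction}

For sections $X,X'$ of $\K$ put
\[
q_X=L_Xr\in S^2T^*M,\qquad F(X,X')=-[X,X']\bmod\K\in\U .
\]
Both expressions are tensorial. (For $k=1$ the first is the intrinsic torsion of Carrollian geometry, and the proof of tensoriality in \cite[Lemma 2]{KSS} works for any $k$.) They are related by
\begin{equation}\label{qF}
q_X(X',Z)=r(F(X,X'),Z),\qquad X,X'\in\K,\ Z\in TM .
\end{equation}
In particular $q_X(\K,\K)=0$. Define
\[
\N=\{X\in\K: q_X=0\}\ \subset\ \K_0=\{X\in\K: F(X,\cdot)=0\}.
\]
By \eqref{qF}, $q_X\in S^2\U^*$ for $X\in\K_0$, while for $X\notin\K_0$ the form $q_X$ is \emph{indefinite}, i.e.\ takes both signs.

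\begin{definition}
The tensor $r$ is \emph{admissible} at $p$ if it has constant rank near $p$ and each $q_X$, $X\in\K_p$, is zero or indefinite.
\end{definition}

By separation of convex cones, this is equivalent to the existence of a Euclidean metric on $T_pM$ for which all $q_X$ are trace-free.

\begin{lemma}\label{Lnec}
The Ricci tensor of a smooth Riemannian metric is admissible wherever its rank is locally constant.
\end{lemma}

\begin{proof}
For $X\in\Gamma(\K)$ the Bianchi identity $d\tr_gr=2\dv r$ gives
$\tr_gL_Xr=X(\tr_gr)+2\langle r,\nabla X\rangle=2\dv(\iota_Xr)=0$.
\end{proof}

We will need two facts from linear algebra.

\begin{lemma}\label{Lhyp}
If the values of $F$ span a space of dimension at least $2$, there is a hyperplane $H\subset\K_p$ containing $\K_0$ such that $F(X,H)=0$ only for $X\in\K_0$.
\end{lemma}

\begin{proof}
We may assume $\K_0=0$. If the claim fails, every hyperplane is the kernel of some $F(X,\cdot)$. Then the algebraic cone of those $X$ for which $F(X,\cdot)$ has rank at most one has full dimension, so it is the whole space. Two such maps with different kernels have the same image, since their sum has rank at most one. Hence all values of $F$ lie in one line, a contradiction.
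\end{proof}

The next proof uses the Barvinok--Pataki argument on ranks of extreme semidefinite matrices \cite{Ba,Pa}.

\begin{lemma}\label{Lcol}
Let $Q$ be a $d$-dimensional space of quadratic forms whose nonzero elements are indefinite. Then there are vectors $E_1,\dots,E_d$ such that $\sum_aq(E_a,E_a)=0$ for all $q\in Q$, and only $q=0$ satisfies $q(E_a,\cdot)=0$ for all $a$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. The cone of nonnegative contravariant symmetric tensors annihilated by $Q$ contains a definite element and is generated by its extreme rays. So it has an extreme element $G=\sum_{a=1}^lE_a\otimes E_a$, of rank $l$, whose range $R$ satisfies $Q(R,\cdot)\neq0$. By extremality, the only elements of $S^2R$ annihilated by $Q$ are the multiples of $G$. Hence $\dim Q|_R=\binom{l+1}2-1$, which is at least $l$ for $l\geq2$. Thus $Q'=\{q\in Q:q(R,\cdot)=0\}$ has dimension at most $d-l$, for $l=1$ as well.

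Let $E'_b$ be the vectors given by the induction hypothesis for $Q'$. Consider the equations
\[
2\sum_a q(E_a,D_a)+\sum_b q(\tilde E_b,\tilde E_b)+\ve^2\sum_a q(D_a,D_a)=0,\qquad q\in Q,
\]
for vectors $D_a,\tilde E_b$. The first sum realizes every functional on $Q$ that vanishes on $Q'$. So for $\ve=0$ there is a solution with $\tilde E_b=E'_b$, and the differential there is onto $Q^*$. This solution persists for small $\ve\neq0$. The vectors $E_a+\ve^2D_a$ and $\ve\tilde E_b$, completed by zeros, have both properties.
\end{proof}

\subsection{Existence theorems and examples}

\begin{theorem}\label{T1}
For a real analytic tensor $r\geq0$ on a manifold of dimension $n\geq3$ the following are equivalent:
\begin{enumerate}
\item[(i)] near every point of a dense open set, $r$ is the Ricci tensor of an analytic Riemannian metric;
\item[(ii)] the same holds with smooth metrics;
\item[(iii)] $r$ is admissible on a dense open set.
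\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $r\leq0$ be admissible on a dense open set. Then for every constant $\kappa>0$ outside a countable set, $\kappa r$ is locally Ricci on a dense open set. If $\K_0=\N$, this holds for all $\kappa>0$.
\end{theorem}

In particular, every semidefinite tensor with $\K_0=0$ is locally Ricci on a dense open set. In arbitrary signature we have the following.

\begin{theorem}\label{T3}
Let $r$ have constant rank near $p$, with $k\geq1$.
\begin{enumerate}
\item[(i)] If the 2-form $r(F(\cdot,\cdot),v)$ is nondegenerate on $\K_p$ for some $v\in T_pM$, then $r$ is locally Ricci at $p$.
\item[(ii)] If for some independent $f_1,\dots,f_{k-1}\in\K_p$ the form
\begin{equation}\label{Theta}
\Theta(X,X')=\sum_a r\bigl(F(X,f_a),F(X',f_a)\bigr)
\end{equation}
is nondegenerate on $\K_p$, then $r$ is locally Ricci on a dense open subset of a neighborhood of $p$.
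\end{enumerate}
\end{theorem}

\begin{remark}
For $k,m\geq2$ this covers a nonempty Zariski open set of tensors $F$. For even $k$ use (i). For odd $k$ take $F=F^1u_1+\ve F^2u_2$, where $u_1,u_2\in\U$ are orthogonal and non-null, and $F^1,F^2$ have distinct one-dimensional kernels. Let the $f_a$ span a hyperplane from Lemma \ref{Lhyp}. Then $\Theta=\pm\Theta_1\pm\ve^2\Theta_2$ with $\Theta_1+\Theta_2>0$, so $\Theta$ is nondegenerate for generic $\ve$.
\end{remark}

\begin{example}
Let $r=\pm\theta^2$ for a nonvanishing 1-form $\theta$ of constant Cartan class. For $Y\in\K_0$ the form $q_Y=2\theta\,\iota_Yd\theta$ is a multiple of $\theta^2$. So $r$ is admissible exactly when $\K_0=\N$, that is, when the class is odd.
\end{example}

\begin{example}\label{Exaff}
Let $r=\sum_{i,j\leq m}(\delta_{ij}+y_{ij})dw^idw^j$, where $y$ is a small trace-free symmetric matrix whose entries serve as further coordinates. All $q_X$ are trace-free, so Theorem \ref{T1} applies.
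\end{example}

\begin{example}
The tensor $r=|x|^2\sum(dx^i)^2$ is nondegenerate off the origin, and all its Lie derivatives vanish at the origin. The linear terms of the Bianchi identity give $2g^{ij}(0)=\delta^{ij}\sum_lg^{ll}(0)$, which forces $n=2$. So $r$ is not locally Ricci at the origin, and an exceptional set is needed in Theorem \ref{T1}.
\end{example}

\section{The Cauchy problem}\label{S3}

From now on we study the equation $\Ric(g)=\kappa r$ with a constant $\kappa\neq0$.

\subsection{A system for a metric and a map}

Suppose $\K_0$ has constant rank. It is the Cauchy characteristic distribution of $\K$, so it is integrable and $\K$ descends to its local leaf space $W$. Choose coordinates $z=(w,y)$ with $w\in W$ and $\K_0=\langle\p_y\rangle$, and a frame $u_i,e_\alpha$ on $W$ such that the $e_\alpha$ span $\K/\K_0$. We use the frame $(u_i,e_\alpha,\p_y)$ to identify the tangent spaces of $M$ at different points, and put $\K'=\langle e_\alpha\rangle$. With $\theta^i$ dual to $u_i$ we have
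\[
r=r_{ij}(z)\theta^i\theta^j,\qquad q_X=X(r_{ij})\theta^i\theta^j+2r_{ij}(\iota_Xd\theta^i)\theta^j,\qquad F=d\theta^i|_\K\,u_i .
\]

A \emph{state} is a triple $(z,V,\nu)$, where $\nu\in\R^m\simeq\U$ and $V^1,\dots,V^m\in T_wW$ are such that $G^{ij}=\theta^i(V^j)$ is symmetric and positive definite. On the space $\cP$ of states define
\[
\Phi(Z)=Z(r_{ij})G^{ij}+2r_{ij}\,d\theta^i(Z,V^j)\quad(Z\in T_zM),\qquad c=\Phi|_\K,\qquad \pi_i=r_{ij}\nu^j .
\]
Every $V$ has the form $V^i=(\theta^i)^\sharp\bmod\K_0$ for some Euclidean metric on $T_zM$, and $c(X)$ is the trace of $q_X$ in that metric.

Let $\Sigma\subset M$ be a hypersurface. Our unknowns are a metric $g=dt^2+\gamma(t)$ on $\Sigma\times\R$ and a map $\varphi\colon\Sigma\times\R\to M$, defined near $t=0$, such that $\varphi|_{t=0}$ is the inclusion and $v=\p_t\varphi|_{t=0}$ is transversal to $\Sigma$. Put
\[
A=\tfrac12\p_t\gamma,\qquad S=A-(\tr A)\gamma,\qquad \vartheta^i=\varphi^*\theta^i .
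\]
The state of $(g,\varphi)$ is given by
\begin{equation}\label{state}
z=\varphi,\qquad \nu^i=\vartheta^i(\p_t),\qquad V^i=\nu^i\p_t\varphi+\varphi_*\gamma^{-1}\vartheta^i \bmod\K_0,
\end{equation}
so that $c(X)=\tr_g\varphi^*q_X$. We impose the equations $\E=0$, $\tau=0$, $c=0$, where
\begin{align*}
\E&=-\p_tA+2A^2-(\tr A)A+\Ric(\gamma)-\kappa\,\varphi^*r|_{t=\mathrm{const}},\\
\tau_i&=2\dv_g(r_{ij}\vartheta^j)-\Phi(u_i)=2\bigl(\p_t\pi_i+(\tr A)\pi_i+\dv_\gamma(r_{ij}\vartheta^j)\bigr)-\Phi(u_i).
\end{align*}
At $t=0$ we also impose the constraints
\begin{equation}\label{constr}
\dv_\gamma S=\kappa\, r(v,\cdot)|_\Sigma,\qquad
\cH(S):=|S|^2-\frac{(\tr S)^2}{n-2}=\kappa\bigl(\tr_\gamma r-r(v,v)\bigr)-\Scal(\gamma).
\end{equation}
They do not change when a section of $\K$ is added to $v$.

\begin{lemma}\label{Lsys}
An analytic or formal solution of these equations satisfies $\Ric(g)=\kappa\varphi^*r$. Hence $(\varphi^{-1})^*g$ has Ricci tensor $\kappa r$.
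\end{lemma}

\begin{proof}
The first variation of $\int\tr_g\varphi^*r$ in a direction $Z$ is $\int\bigl(\Phi(Z)-2\theta^i(Z)\dv_g(r_{ij}\vartheta^j)\bigr)$. Variations by diffeomorphisms of the source give the identity
\[
d\tr_g\varphi^*r-2\dv_g\varphi^*r=\varphi^*\Phi-2\dv_g(r_{ij}\vartheta^j)\vartheta^i ,
\]
whose right-hand side vanishes when $\tau=0$ and $c=0$. So $T=\Ric(g)-\kappa\varphi^*r$ satisfies $2\dv_gT=d\tr_gT$. The tangential part of $T$ is $\E=0$, so this is a homogeneous linear system for $T(\p_t,\cdot)$, solved for the $t$-derivatives. By the Gauss--Codazzi equations, \eqref{constr} says that its initial value is zero.
\end{proof}

\begin{lemma}\label{Lconstr}
Let finitely many functions of $(x,S)$, $x\in\Sigma$, vanish at $(p,S_0)$. Suppose that their gradients in $S$ are linearly independent modulo $\zeta\cdot T_p^*\Sigma$ for some covector $\zeta\neq0$. Then near $p$ there is a field $S$, with $S(p)=S_0$ and any prescribed divergence, on which these functions vanish.
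\end{lemma}

\begin{proof}
Take coordinates with $dx^1=\zeta$ at $p$. The hypothesis says that the given functions and the components $S^1_b$ have independent differentials in $S$. So the algebraic equations can be solved with $S$ an analytic function of $x$ and of arbitrary $S^1_b$ near their initial values. The divergence equation becomes a Cauchy--Kovalevskaya system for $\p_1S^1_b$.
\end{proof}

The quadratic form $\cH$ is nondegenerate and indefinite, with gradient $2A$. Hence the second equation in \eqref{constr} has nonzero solutions at $p$, and each of them extends to a solution of \eqref{constr}.

\subsection{The noncharacteristic case}

\begin{proposition}\label{PCK}
If $\K=\N$ near $p$, or under the hypothesis of Theorem \ref{T3}(i), $\kappa r$ is locally Ricci at $p$.
\end{proposition}

\begin{proof}
In the second case $\K_0=0$. So in both cases there is a metric near $p$ making all $q_X$ trace-free. Let $\gamma(0)$ and $v$ be the induced metric and the unit normal of a hypersurface through $p$, which in the second case we take orthogonal to the given vector. Then $c=0$ at $t=0$. Solve \eqref{constr} for $S$.

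In the first case $c$ vanishes identically, and we add the equation $\p_t^2y=0$. In the second case we replace $c=0$ by $\p_tc=0$. The second $t$-derivatives enter $\E$, $\tau_i$ and $\p_tc(X)$ as
\[
-\tfrac12\p_t^2\gamma,\qquad 2r(\p_t^2\varphi,u_i),\qquad 2q_X(\p_t\varphi,\p_t^2\varphi).
\]
By \eqref{qF} this second order system can be solved for them. The Cauchy--Kovalevskaya theorem and Lemma \ref{Lsys} finish the proof.
\end{proof}

\section{Formal solutions}\label{S4}

Until Section \ref{S45} we assume that $r\geq0$ is admissible on an open set, that $\N=0$ and $\K\neq0$ there, and that Proposition \ref{PCK} applies at none of its points. We may shrink this set freely, so let $\K_0$ and the span $\U_1\subset\U$ of the values of $F$ have constant rank. Choose the frame so that $u_1,\dots,u_{m_1}$ span $\U_1$. If $\K_0=0$ then $m_1\geq2$, since otherwise Proposition \ref{PCK} applies. If $\K_0\neq0$ then $S^2\U^*$ contains indefinite forms. In either case $m\geq2$.

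\subsection{Choice of the initial hypersurface}

Since $\N=0$, the linear map $V\mapsto c$ is surjective. So the functions $c,\pi_1,\dots,\pi_{m_1}$ are independent, and their zeros form a submanifold $\cZ\subset\cP$ that submerses onto our open set. For $Y\in\K_0$ let $\beta(Z,Y)$ be the derivative of $\Phi(Z)$ along $Y$, with $w,V$ fixed. The restriction $b$ of $\beta$ to $\K_0\times\K_0$ is symmetric. At each state define
\[
\K_2=\{Y\in\K_0:\beta(\K,Y)=0\},\qquad \K_1=\{Y\in\K_2: q_Y(\nu,\cdot)=0\}.
\]
Thus $\K_1$ consists of the directions in $\K_0$ that, to first order, change neither $c$ nor $\pi$.

Restrict to a small open set of pairs $(z,V)$ with $c=0$ on which $b$ and $\K_2$ have constant rank. Then $|b(Y,Y)|\leq C|b(Y,\cdot)|^2$ for a constant $C$, with norms taken in the frame. Next restrict to $\nu$ so small that
\begin{equation}\label{small}
G-2\nu\otimes\nu>0,\qquad 8C\,|q_\bullet(\nu,\chi)|^2\leq r(\chi,\chi)\quad\text{for all }\chi\in\U,
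\end{equation}
where $q_\bullet(\nu,\chi)\in\K_0^*$. Inside this set choose an open $\cZ'\subset\cZ$ on which $d=\dim\K_1$ is constant. In Example \ref{Exaff} we have $d=k-m$, which is positive for $m\geq3$. In general
\begin{equation}\label{dk}
d\leq\max(k-2,0).
\end{equation}
Indeed, if $\K\neq\K_0$ then $\K_0$ has codimension at least 2 in $\K$. If $\K=\K_0$ then $\nu$ ranges over an open subset of $\U$. For generic $\nu$ the covector $q_Y(\nu,\cdot)$ is nonzero, and two nonproportional forms of rank at least 2 give independent covectors.

\begin{proposition}\label{Phyp}
There are a hypersurface $\Sigma$, a metric $\gamma$ on it and a transversal field $v$ such that:
\begin{enumerate}
\item[(a)] the initial state \eqref{state} lies in $\cZ'$, for a suitable choice of $\cZ'$;
\item[(b)] $\K_\Sigma=\K\cap T\Sigma$ is a hyperplane in $\K$ containing $\K_1$, and $F(X,\K_\Sigma)=0$ only for $X\in\K_0$;
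\item[(c)] $q_X|_\Sigma$ is indefinite for every nonzero $X\in\K$;
\item[(d)] if $d>0$, the functions $\rho_i=\frac12\Phi(u_i)-\dv_\gamma(r_{ij}\theta^j)$ vanish for $i\leq m_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
First note that (b) implies (c). If $q_X|_\Sigma$ is semidefinite, it annihilates its null space $\K_\Sigma$. As $T\Sigma$ surjects onto $\U$, \eqref{qF} gives $X\in\K_0$. Then $q_X\in S^2\U^*$ is itself semidefinite, so $X=0$.

Suppose $\K_1=\K_0$ on $\cZ'$. By linearity, $q_Y(\nu,\cdot)=0$ for all $Y\in\K_0$ and all $\nu$ that are $r$-orthogonal to $\U_1$. So we may assume that $\cZ'$ contains a state with $\nu=0$. Also $m_1\geq2$, because a nonzero $q_Y$ has rank at least 2. Take a Euclidean metric $g$ inducing this state and a hyperplane $H$ from Lemma \ref{Lhyp}. Let $\Sigma$ be a union of leaves of $\K_0$, tangent to $H\oplus\K^\perp$ at the given point, with conormal $\xi$. Then (b) holds nearby. By (c) the linear conditions $\tr_gq_X=0$ and $g^{-1}(\xi,\theta^i)=0$ on $g^{-1}$ are independent, so $g$ extends along $\Sigma$ subject to them. Its induced metric and unit normal satisfy (a), with $\nu=0$.

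Suppose $\K_1\neq\K_0$. The map $(z,V,\nu)\mapsto(w,V,\nu,\pi)$ has constant rank on $\cZ'$, and its fibers are tangent to $\K_1$. Take a submanifold of $\cZ'$, foliated by these fibers, that projects diffeomorphically onto a hypersurface $\Sigma$ transversal to $\K_0$. This gives states along $\Sigma$, and (b) holds since $\K=\K_\Sigma+\K_0$. Choose a transversal $v$ with $\theta^i(v)=\nu^i$, and fields $V_\Sigma^i$ tangent to $\Sigma$ with $V^i_\Sigma=V^i-\nu^iv\bmod\K_0$. The matrix $G_\Sigma=G-\nu\otimes\nu$ is positive, so there is a metric with $\gamma^{-1}\theta^i=V^i_\Sigma$. This gives (a).

In both cases we can write
\begin{equation}\label{gam}
\gamma^{-1}=(G_\Sigma^{-1})_{ij}V^i_\Sigma\otimes V^j_\Sigma+\gamma_\K^{-1},\qquad V^i_\Sigma=\gamma^{-1}\theta^i,\quad \gamma_\K=\gamma|_{\K_\Sigma}.
\end{equation}
If $d>0$, take a nonvanishing section $Y$ of $\K_1$. Adding functional multiples of $Y$ to the $V_\Sigma^i$ changes neither the state nor the volume form. So (d) is achieved by solving linear ODEs along $Y$.
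\end{proof}

For $s>0$ let $\gamma_s$ be obtained from \eqref{gam} by replacing $\gamma_\K^{-1}$ with $s\gamma_\K^{-1}$. The state, the fields $V^i_\Sigma$ and the divergence of vector fields do not depend on $s$. Hence (a)--(d) hold for all $\gamma_s$.

\subsection{Higher order corrections}

We work with formal series in $t$ whose coefficients are analytic germs at a point $p\in\Sigma$. The point $p$ and the number $s$ will be chosen in Section \ref{S43}. From now on $\K_1$ refers to the initial state.

\begin{definition}
For $\ell\geq2$, an \emph{$\ell$-approximation} is a formal pair $(g,\varphi)$ that has $\gamma(0)=\gamma_s$, has a transversal initial velocity congruent to $v$ modulo $\K_0$, satisfies \eqref{constr}, and for which
\[
\E=O(t^{\ell-1}),\qquad\tau=O(t^{\ell-1}),\qquad c=O(t^\ell),\qquad c|_{\K_1}=O(t^{\ell+1}).
\]
\end{definition}

Let $\Theta$ be the form \eqref{Theta} for a $\gamma_\K$-orthonormal basis of $\K_\Sigma$. It is positive definite on $\K'$ by (b). For $\chi=\chi^iu_i$ and $Y,Y'\in\K_1$ define along $\Sigma$
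\[
(P\chi)(Y)=\beta(\chi,Y)+2Y(r_{ij})V_\Sigma^j(\chi^i),\qquad B(Y,Y')=\langle q_Y,q_{Y'}\rangle_\gamma .
\]
The form $B$ is positive definite, and the formal adjoint of $P$ is $(P^*\mu)_i=\beta(u_i,\mu)-2\dv_\gamma(\mu(r_{ij})\theta^j)$. None of these depends on $s$. Fix a complement $\K_0^c$ to $\K_1$ in $\K_0$. We will meet the following square operator, acting on $X=X'+X^0\in\K'\oplus\K_0^c$, on $\chi$, and on $\mu\in\K_1$:
\begin{equation}\label{L}
L_\ell(X,\chi,\mu)=
\begin{pmatrix}
\bigl(2s\,\Theta(X',\cdot)+D_\ell(X',\chi)+\beta(\cdot,X^0)\bigr)\big|_{\K'}\\[3pt]
\bigl(\beta(X,\cdot)+2q_\bullet(\nu,\chi)\bigr)\big|_{\K_0^c}\\[3pt]
2r(\chi,u_i)+2q_X(v,u_i)-(P^*\mu)_i\\[3pt]
P\chi+2\kappa B(\mu,\cdot)
\end{pmatrix}.
\end{equation}

\begin{proposition}\label{Pstep}
There are linear differential operators $D_\ell$ on $\Sigma$, independent of $s$ and $\kappa$, with the following property. If $L_\ell$ is surjective on germs at $p$, every $\ell$-approximation can be changed by $O(t^{\ell-1})$ into an $(\ell+1)$-approximation.
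\end{proposition}

\begin{proof}
Near the initial state choose vector fields $Y_1,\dots,Y_d$ on $\cP$, with values in $\K_0$, that lie in $\K_2$ where $c=0$ and give a basis of $\K_1$ on $\cZ$. Then $Y_a(c)$ lies in the ideal generated by $c$, and $Y_a(\pi)$ lies in the ideal generated by $c,\pi_1,\dots,\pi_{m_1}$. From $\tau=O(t)$ we get
\begin{equation}\label{pi}
\pi_i=t\rho_i+O(t^2),\qquad i\leq m_1 .
\end{equation}
So by (d), along the approximation,
\begin{equation}\label{Ya}
\beta(\K,Y_a)=O(t^2),\qquad Y_a(r_{ij})\nu^j=O(t^2).
\end{equation}
We make two corrections and write $\delta$ for the resulting increments.

\emph{First correction.} Let $Z=t^\ell X+t^{\ell+1}\psi$, where $X\in\K'\oplus\K_0^c$ and $\psi=\psi^iu_i$, and put $\chi=(\ell+1)\psi$. For $0\leq\ve\leq1$ replace $\gamma$ by $\gamma+\ve t^{\ell+1}h$, and move $\varphi$ by the time $\ve$ flow of $Z$, with the coefficients of $Z$ frozen at the source point. The correction is the result at $\ve=1$. Cartan's formula gives
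\begin{equation}\label{Cartan}
\p_\ve\vartheta^i=d(t^{\ell+1}\psi^i)+d\theta^i(Z,d\varphi\,\cdot).
\end{equation}
Hence $z,\vartheta,\nu,\pi,G$ and $A$ change by $O(t^\ell)$, while $\delta\p_t\varphi=\ell t^{\ell-1}X+O(t^\ell)$. More precisely,
\[
\delta\pi_i=t^\ell\bigl(X(r_{ij})\nu^j+r_{ij}\chi^j+r_{ij}d\theta^j(X,v)\bigr)+O(t^{\ell+1}),\qquad
\delta\Phi(u_i)=2\ell t^{\ell-1}\pi_jd\theta^j(u_i,X)+O(t^\ell).
\]
Therefore, modulo $t^\ell$,
\begin{equation}\label{d1}
\delta\E=-\tfrac12\ell(\ell+1)t^{\ell-1}h,\qquad \delta\tau_i=2\ell t^{\ell-1}\bigl(r(\chi,u_i)+q_X(v,u_i)\bigr).
\end{equation}

Next, by \eqref{state},
\[
c(e_\alpha)=e_\alpha(r_{ij})G^{ij}+2\pi_id\theta^i(e_\alpha,\p_t\varphi)+2r_{ij}d\theta^i(e_\alpha,\varphi_*\gamma^{-1}\vartheta^j).
\]
Since $d\theta^i|_\K=0$ for $i>m_1$, the term $\ell t^{\ell-1}X$ of $\delta\p_t\varphi$ contributes $2\ell t^\ell\sum_{i\leq m_1}\rho_id\theta^i(e_\alpha,X)$ to leading order, by \eqref{pi}. All other contributions are $O(t^\ell)$. Their leading coefficients are linear in $(X,\chi)$ and involve only $\gamma_s$ and $v\bmod\K_0$. The number $s$ enters only through $\gamma_s^{-1}\delta\vartheta^j$ in the last summand, and $X^0$ acts only by changing $y$. Thus
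\begin{equation}\label{d2}
\delta c(e_\alpha)=t^\ell\bigl(2s\,\Theta(X',e_\alpha)+D_\ell(X',\chi)(e_\alpha)+\beta(e_\alpha,X^0)\bigr)+O(t^{\ell+1}),
\end{equation}
which defines $D_\ell$.

For $Y\in\K_0$ independent of $\ve$ we have $c(Y)=Y(r_{ij})G^{ij}$, so \eqref{Cartan} gives the exact formula
\[
\p_\ve c(Y)=t^\ell\bigl(\beta(X,Y)+2q_Y(\nu,\chi)\bigr)
+t^{\ell+1}\bigl(\beta(\psi,Y)+2Y(r_{ij})\langle d\psi^i,\vartheta^j\rangle_\gamma-\langle\varphi^*q_Y,h\rangle_\gamma\bigr).
\]
In particular,
\begin{equation}\label{d3}
\delta c(Y)=t^\ell\bigl(\beta(X,Y)+2q_Y(\nu,\chi)\bigr)+O(t^{\ell+1}).
\end{equation}
Now let $Y$ be $Y_a$ evaluated along the uncorrected approximation. The estimates \eqref{Ya} persist for all $\ve$: the only increment that is not $O(t^2)$ is that of $\p_t\varphi$, and in $\beta(X,Y)$ it is multiplied by $Y(r_{ij})\nu^j$. Hence
\begin{equation}\label{d4}
\delta c(Y_a)=t^{\ell+1}\bigl((P\psi)(Y_a)-\langle q_{Y_a},h\rangle_\gamma\bigr)+O(t^{\ell+2}).
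\end{equation}
Note that $c(Y_a)=O(t^{\ell+1})$ before the correction.

\emph{Second correction.} Move the new state by the time one flow of $t^{\ell-1}\lambda$, where $\lambda=\lambda^aY_a$. This changes only $y$, on which $V$ and $\nu$ do not depend, so it defines a correction of $\varphi$. By the choice of the $Y_a$, the vector $c$ is multiplied by a matrix $1+O(t^{\ell-1})$, and $\delta\pi=O(t^{\ell+1})$. So, modulo $t^\ell$,
\begin{equation}\label{d5}
\delta\E=-\kappa t^{\ell-1}q_\lambda|_\Sigma,\qquad \delta\tau=-t^{\ell-1}P^*\lambda .
\end{equation}

\emph{Choice of the corrections.} Put $\lambda=\ell\mu$. By \eqref{d1} and \eqref{d5}, the condition $\E=O(t^\ell)$ says that $(\ell+1)h+2\kappa q_\mu|_\Sigma$ is a known tensor. We use it to eliminate $h$. We further require, after the first correction,
\[
c|_{\K'\oplus\K_0^c}=O(t^{\ell+1}),\qquad c(Y_a)=O(t^{\ell+2}),
\]
and $\tau=O(t^\ell)$ after both. By \eqref{d1}--\eqref{d5}, these conditions prescribe the value of $L_\ell(X,\chi,\mu)$, so they can be met.

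After the first correction we then have $c=O(t^{\ell+1})$ and $c|_{\K_1}=O(t^{\ell+2})$. The second changes $c$ by $O(t^{2\ell})$, and $2\ell\geq\ell+2$. The initial values of $\gamma$ and $A$ are unchanged. The initial velocity changes only for $\ell=2$, by a section of $\K_1\subset T\Sigma$, so it stays transversal.
\end{proof}

\subsection{Positivity of the linear system}\label{S43}

Assume that $\Sigma$ is a coordinate ball.

\begin{proposition}\label{Psurj}
For every $\kappa>0$ there are $s>0$ and $p\in\Sigma$ such that all $L_\ell$, $\ell\geq2$, are surjective on germs at $p$. The same holds for all $\kappa<0$ outside a countable set, which is empty if $d=0$.
\end{proposition}

\begin{proof}
Fix $\ell$ and $\kappa>0$. We claim that a smooth compactly supported solution of $L_\ell(X,\chi,\mu)=0$ that depends polynomially on $s$ is zero.

The second row of \eqref{L} vanishes on all of $\K_0$, by the definition of $\K_1$. So $b(X^0,\cdot)=-\beta(X',\cdot)-2q_\bullet(\nu,\chi)$, and \eqref{small} gives
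\[
|b(X^0,X^0)|\leq C'|X'|^2+r(\chi,\chi).
\]
Pair the four rows with $X'$, $-X^0$, $\chi$, $\mu$, add and integrate. The terms with $P$ cancel, and we get
\[
\int_\Sigma\Bigl(2s\,\Theta(X',X')+D_\ell(X',\chi)(X')+2q_{X'}(v,\chi)+2r(\chi,\chi)-b(X^0,X^0)+2\kappa B(\mu,\mu)\Bigr)=0 .
\]
As $s$ varies, $X'$ and $\chi$ stay in finite-dimensional spaces, on which $D_\ell$ is bounded in the $L^2$-norm. Hence, with $C''$ independent of $s$,
\[
\int_\Sigma\Bigl(2s\,\Theta(X',X')+r(\chi,\chi)+2\kappa B(\mu,\mu)\Bigr)\leq C''\|X'\|\bigl(\|X'\|+\|\chi\|\bigr).
\]
For large $s$ this forces $X'=0$, $\chi=0$, $\mu=0$. The first three rows then say that $X^0\in\K_1$, so $X^0=0$. A polynomial vanishing for large $s$ is zero, and the claim follows.

Consider the differential operators on $\Sigma$ with coefficients in the fraction field of $C^\omega(\Sigma)[s]$. They form a Noetherian domain, which has a skew field of fractions. Denominators of coefficients can be cleared by composing on the right with a high power of a common denominator. If $L_\ell$ were singular over the skew field, we would get a nonzero column $J$ of operators, polynomial in $s$, with $L_\ell J=0$. Applying $J$ to a suitable test function contradicts the claim. So there are a matrix of operators $J_\ell$ and a nonzero scalar operator $\Delta_\ell$, with coefficients in $C^\omega(\Sigma)[s]$, such that
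\[
L_\ell J_\ell=\Delta_\ell\cdot\mathrm{Id}.
\]
Choose $s>0$ for which all $\Delta_\ell$ remain nonzero. By Baire's theorem there is a point $p$ at which each of them has a noncharacteristic covector. By the Cauchy--Kovalevskaya theorem $\Delta_\ell$, and hence $L_\ell$, is surjective on germs at $p$.

The same argument works over $C^\omega(\Sigma)[s,\kappa]$, since a nonzero column stays nonzero for some $\kappa>0$. Each $\Delta_\ell$ then vanishes identically in $s$ for only finitely many $\kappa$. If $d=0$, the operators $L_\ell$ do not involve $\kappa$.
\end{proof}

\subsection{The hidden constraints}

It remains to start the induction. Fix $s$ and $p$ and write $\gamma=\gamma_s$. We use $\gamma$ to identify forms on $\Sigma$ with endomorphisms, and write $q_X$ for $q_X|_\Sigma$ in scalar products.

\begin{lemma}\label{Lalg}
Let $k\geq3$. At $p$ the homogeneous equations
\begin{equation}\label{hom}
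\langle q_X,S\rangle=0\quad(X\in\K),\qquad \langle q_Y,S^2\rangle=0\quad(Y\in\K_1),\qquad\cH(S)=0
\end{equation}
have a solution $S_0$ at which their $k+d+1$ gradients are independent modulo $\zeta\cdot T_p^*\Sigma$, for some $\zeta\neq0$.
\end{lemma}

\begin{proof}
Identify $\U$ with the orthogonal complement of $\K_\Sigma$ in $T_p\Sigma$, so that $\nu$ becomes a tangent vector. By \eqref{small}, $|\nu|<1$. Since $r(\nu,\U_1)=0$ and $c=0$, formula \eqref{qF} gives
\begin{equation}\label{qv}
q_X(\K,v)=0,\qquad q_X(\nu,\nu)=q_X(\nu,v)=q_X(v,v)=-\tr_\gamma q_X .
\end{equation}
Let $f_1,\dots,f_d$ be an orthonormal basis of $\K_1$. Let $e\in\K_\Sigma$ be a unit vector orthogonal to $\K_1$; it exists by \eqref{dk}. Take $E_a\in\U$ from Lemma \ref{Lcol}, applied to the forms $q_Y$, $Y\in\K_1$. Put
\[
S_0=-1-\nu\otimes\nu+\ve E+\sigma\, e\otimes e,\qquad E=\sum_a(E_a\otimes f_a+f_a\otimes E_a).
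\]

The first equation in \eqref{hom} holds by \eqref{qv} and $q_X(f_a,\cdot)=0$. For $Y\in\K_1$ the form $q_Y$ is trace-free and annihilates $\nu$ and $\K_\Sigma$. So $q_YS_0=q_Y(-1+\ve E)$ and $\langle q_Y,S_0^2\rangle=\ve^2\sum q_Y(E_a,E_a)=0$. For $\ve=\sigma=0$,
\[
(n-2)\cH(S_0)=-(n-1)-2|\nu|^2+(n-3)|\nu|^4<0 .
\]
Fix a small $\ve\neq0$. Then $\cH(S_0)$ is a quadratic polynomial in $\sigma$, negative at $0$, with leading coefficient $\frac{n-3}{n-2}>0$. Let $\sigma$ be a root. It is simple, so the gradient $2A_0$ of $\cH$ satisfies $A_0(e,e)\neq0$.

A linear relation among the gradients modulo $\zeta\cdot T_p^*\Sigma$ has the form
\begin{equation}\label{rel}
q_{X-2Y}|_\Sigma+2\ve\sum_aq_Y(E_a,\cdot)f_a^\flat+\alpha A_0=\zeta\eta .
\end{equation}
We will have $\zeta(e)=0$, so evaluation on $(e,e)$ gives $\alpha=0$.

Let $d=0$. The forms $q_X|_\Sigma$ make up a space of dimension $k<n-1$, and each nonzero one has at most two linear factors up to scale. So a generic $\zeta$ divides none of them. We choose $\zeta$ first and then $e\in\K_\Sigma\cap\ker\zeta$, which is possible as $k\geq3$.

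Let $d>0$. For $(\zeta_a)\in\R^d\setminus0$ consider the space of $\eta\in\U^*$ such that $q_Y(E_a,\cdot)=\zeta_a\eta$ for some $Y\in\K_1$ and all $a$. A nonzero $Y$ determines $(\zeta_a)$ up to scale, and $\dim\K_1=d$. So for some $(\zeta_a)$ this space has dimension at most one. Let $\zeta'$ span it, with $\zeta'=0$ allowed, and put $\zeta=\sum\zeta_af_a^\flat+\zeta'$. Restricting \eqref{rel} to $\K_\Sigma$ gives $\eta\in\U^*$. Inserting $f_a$ gives $2\ve q_Y(E_a,\cdot)=\zeta_a\eta$, so $\eta\in\R\zeta'$. Then $q_{X-2Y}|_\Sigma=\zeta'\eta$ is semidefinite. By Proposition \ref{Phyp}(c), $X=2Y$ and $\eta=0$. Lemma \ref{Lcol} now gives $Y=0$.
\end{proof}

\begin{proposition}\label{Pstart}
There exists a $2$-approximation.
\end{proposition}

\begin{proof}
Take $\gamma(t)=\gamma+2tA+t^2\gamma_2$, and let $\varphi$ be obtained from the inclusion by the time one flow of $tv+t^2\psi$, where $\psi=\psi^iu_i$. Then $\nu(t)=\nu+2t\psi+O(t^2)$. Below, dots denote analytic terms that do not depend on $A$. The conditions $\E=O(t)$ and $\tau=O(t)$ give
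\[
\gamma_2=2A^2-(\tr A)A+\dots,\qquad 2\psi=-(\tr A)\nu+\dots
\]
Write $c=tc_1+t^2c_2+O(t^3)$. From $c(X)=q_X(\p_t\varphi,\p_t\varphi)+\tr_{\gamma(t)}\varphi^*q_X$ and \eqref{qv},
\[
c_1(X)=4q_X(v,\psi)-2\langle q_X,A\rangle+\dots=-2\langle q_X,S\rangle+\dots
\]
For $Y\in\K_1$ we have $c(Y)=Y(r_{ij})\bigl(\nu^i\nu^j+\langle\vartheta^i,\vartheta^j\rangle_{\gamma(t)}\bigr)$, and $Y(r_{ij})\nu^j=0$ at $t=0$. This relation removes from $c_2(Y)$ both the derivative of $\tr A$ coming from $d\psi$ and the term quadratic in $\tr A$ coming from $\psi^i\psi^j$. The coefficient of $t^2$ in $\gamma(t)^{-1}$ is $4A^2-\gamma_2$. So $c_2(Y)$ equals
\[
\langle q_Y,2A^2+(\tr A)A\rangle=2\langle q_Y,S^2\rangle+5(\tr A)\langle q_Y,S\rangle
\]
plus an affine function of $S$. When $c_1=0$, the last summand is affine too.

Let $k\geq3$. We have shown that $c_1=0$, $c_2|_{\K_1}=0$ and the second equation of \eqref{constr} form an algebraic system for $S$ with leading part \eqref{hom}. By Lemma \ref{Lalg} and the implicit function theorem, for large $R$ it has a solution $R(S_0+o(1))$ at $p$, where the gradients remain independent modulo $\zeta\cdot T_p^*\Sigma$. Lemma \ref{Lconstr} solves it together with the first equation of \eqref{constr}.

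Let $k\leq2$. Then $m_1\leq1$, so $\K_0\neq0$ and hence $\K=\K_0$. Also $d=0$ by \eqref{dk}. We replace $v$ by $v+X$ with an unknown $X\in\K$, and put $\chi=2\psi+(\tr A)\nu$. The equations $c_1=0$ and $\tau=O(t)$ become
\[
b(X,\cdot)+2q_\bullet(\nu,\chi)=2\langle q_\bullet,S\rangle+\dots,\qquad r(\chi,\cdot)+q_X(\nu,\cdot)=\dots
\]
The left-hand side is the algebraic operator given by the second and third rows of \eqref{L}. It is invertible by the estimate in Proposition \ref{Psurj}, applied pointwise. Since $r$ is invertible on $\U$ and $X\mapsto q_X|_\Sigma$ is injective, $X(p)$ is a surjective affine function of $S(p)$. So $v+X$ is tangent to $\Sigma$ at $p$ only if $S(p)$ lies in a certain affine hyperplane. The quadric $\cH=\mathrm{const}$ has nonzero points outside any hyperplane, and Lemma \ref{Lconstr} extends such a point to a solution of \eqref{constr}.
\end{proof}

\subsection{Proofs of the existence theorems}\label{S45}

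\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{Lnec}. For the converse it suffices to solve \eqref{Ric} somewhere in each open set on which $r$ is admissible.

Shrink this set so that $\N$ has constant rank. Then $\N$ is integrable, and $r$ is the pullback of an admissible tensor $r_0$ on the local leaf space $M_0$, for which $\N=0$. If $\dim M_0\leq2$, then $r_0$ is nondegenerate: otherwise its kernel would be integrable and its rank at most one, so all its $q_X$ would be semidefinite. In this case $\K=\N$ and Proposition \ref{PCK} applies. If $\dim M_0\geq3$, the product of a solution on $M_0$ with a flat metric is a solution on $M$. So we may assume $\N=0$.

Unless Proposition \ref{PCK} applies, we are now in the setting of this section, with $\kappa=1$. Choose $s$ and $p$ by Proposition \ref{Psurj}. Propositions \ref{Pstart} and \ref{Pstep} give a sequence of approximations that converges $t$-adically. By Lemma \ref{Lsys}, its limit yields a formal solution of \eqref{Ric} at $p$, positive definite at $p$. After multiplication by $(\det g)^2$, equation \eqref{Ric} is polynomial in $g$ and its derivatives. Proposition \ref{Ptrans} gives an analytic Riemannian solution near a point arbitrarily close to $p$.
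\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply the same argument to $-r$ with a negative constant, on each admissible member of a countable base of open sets. The data of Proposition \ref{Phyp} do not depend on the constant, so Proposition \ref{Psurj} excludes only countably many values in total. If $\K_0=\N$, then $d=0$ after the reduction, and no value is excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) is contained in Proposition \ref{PCK}. The hypothesis of (ii) is open. It implies that $F(X,H)=0$ only for $X=0$, where $H=\langle f_a\rangle$. Hence $\K_0=0$, $k\geq3$, $m\geq2$, and $r$ is admissible.

Construct $\Sigma$ from $H$ as in the first case of Proposition \ref{Phyp}, with $\nu=0$ and $d=0$, and use $m_1=m$. The metric $\gamma_\K$ is arbitrary, so we may take the $f_a$ orthonormal. Then $\Theta$ is nondegenerate on a small $\Sigma$. With these choices the proofs of Propositions \ref{Pstep} and \ref{Pstart} do not use the sign of $r$.

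The operator \eqref{L} now consists of its first and third rows. For a solution of the homogeneous system, the third row expresses $\chi$ through $X$, independently of $s$. If the solution is polynomial in $s$, the first row shows that $\Theta$ annihilates the leading coefficient of $X$. So the solution is zero. This replaces the estimate in Proposition \ref{Psurj}, and the rest of the proof is unchanged.
\end{proof}

\section{Outlook}

We have shown that, at generic points, the Bianchi identity gives the only obstruction for a nonnegative analytic tensor to be a Ricci tensor. For other signatures our answer is incomplete. We do not know whether exceptional constants really occur in Theorem \ref{T2}; they enter the proof because the terms $r(\chi,\chi)$ and $\kappa B(\mu,\mu)$ have opposite signs. For indefinite tensors the form $\Theta$ may also degenerate when $\K_0=0$, and further hidden constraints may appear.

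Two other questions remain. One is to decide solvability at a given point of the exceptional set, since Proposition \ref{Ptrans} moves the base point. The other is the smooth category, where local solvability of the operators $L_\ell$ is no longer automatic.

\appendix

\section{From formal to analytic solutions}

The following is a real form of Ritt's theorem of zeros, and the proof follows his argument. It uses two classical results.
\begin{itemize}
\item \emph{Artin's theorem} \cite{Ar}: a formal solution $U(x)$ of real analytic equations $f(x,U)=0$ agrees to any prescribed order with a convergent real solution.
\item \emph{Riquier's theorem} \cite{Rq}, \cite[Chapter VIII]{Ri}, see also \cite{GLR}: an analytic system that is orthonomic and passive for an orderly Riquier ranking has a unique analytic solution for any analytic initial data. The solution is real if the system and the data are real.
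\end{itemize}

\begin{proposition}\label{Ptrans}
Consider a finite system of PDEs that is polynomial in the unknowns $u$ and their derivatives, with coefficients in $\R\{x\}$. If it has a real formal solution $\hat u$ at $0$, then it has real analytic solutions $u$ near points $x_0$ such that $(x_0,u(x_0))$ is arbitrarily close to $(0,\hat u(0))$.
\end{proposition}

\begin{proof}
The differential polynomials over the fraction field of $\R\{x\}$ that vanish at $\hat u$ form a prime differential ideal $\mathfrak p$. Fix an orderly Riquier ranking and a characteristic set $P_1,\dots,P_a$ of $\mathfrak p$, with coefficients in $\R\{x\}$. Let $I$ be the product of its initials and separants. By \cite[Chapters I and IX]{Ri}, $I\notin\mathfrak p$ and every $Q\in\mathfrak p$ reduces to zero. The latter means that some $I^eQ$ is a combination of the $P_i$ and of those of their derivatives whose leaders rank no higher than the leader of $Q$. Write down these identities for the equations of the system and for the cross-derivatives of the $P_i$. They are finite in number, so their coefficients have a common denominator $f\in\R\{x\}$.

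Treat $u$ and the finitely many derivatives occurring in the $P_i$ as independent unknowns $U$. The derivatives of $\hat u$ solve $P_i(x,U)=0$ formally, with $I\neq0$. By Artin's theorem there is a convergent solution $U(x)$, with the same value at $0$, such that $f(x)I(x,U(x))$ is not identically zero. Choose a small $x_0$ where this product does not vanish.

Near $(x_0,U(x_0))$ the triangular system $P_i=0$ can be solved for its leaders, because the separants are nonzero. The result is orthonomic, and it is passive by the identities for the cross-derivatives. Prescribe the parametric derivatives occurring in $U$ to be those of $U(x_0)$, and the others to be zero. Riquier's theorem gives a real analytic solution. Since $fI\neq0$ on it, the remaining identities show that it solves the original system.
\end{proof}

\end{document}
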